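\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{times}

\newcommand{\real}{\mathop{\mathrm{Re}}}
\newcommand{\imag}{\mathop{\mathrm{Im}}}
\newcommand{\dive}{\mathop{\mathrm{div}}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title{Sharp increasing stability in the inverse obstacle problem for the acoustic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a sound-soft obstacle from boundary measurements at one frequency $k$. The obstacles are bounded in $C^s$ and are graphs along the gradient lines of a strictly convex function; star-shaped obstacles are an example. We prove that a data error $\eps\le\eps_0$ causes an error of at most $C\eps/k+C(k+\log(1/\eps))^{-s}$ in the shape, where $C$ and $\eps_0$ do not depend on $k$. Thus, at a fixed noise level, the error tends to zero as the frequency grows. The obstacles need not be convex or close to each other, and both terms of the estimate are optimal.
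\end{abstract}

\section{Introduction}

This paper concerns the stability of recovering an obstacle from acoustic measurements at a single frequency $k$. For fixed $k$ the problem is severely ill-posed. Isakov \cite{I92} proved estimates of logarithmic type for star-shaped obstacles, and Di Cristo and Rondi \cite{DR}, following Mandache \cite{Ma}, showed that the logarithm cannot be removed. Computations nevertheless show that reconstructions of obstacles improve as $k$ grows \cite{CHP}. Such increasing stability has been proved for the potential in $-\Delta-k^2+q$, which is a weak scatterer at high frequency; see \cite{I11,INUW,KUW,LTS}.

Less is known when the scatterer changes the rays. For the refractive index in $\Delta+k^2q$, Nagayasu, Uhlmann and Wang \cite{NUW} bounded the error by a Lipschitz term plus a logarithmic term. Their Lipschitz constant is $C\exp(Ck^2)/k^2$. They regard $1/k^2$ as the natural factor, and they expect the exponential to disappear under a geometric condition on the rays. Ceki\'c, Krupchyk, Sahoo and Uhlmann \cite{CKSU} recently showed that data at one large frequency determine the lens data of a non-trapping metric up to $O(k^{-1/2})$. For obstacles, the high frequency limit determines the convex hull \cite{Maj}, travel times determine a star-shaped obstacle \cite{St}, and estimates of H\"older type are known for the illuminated part of a convex obstacle \cite{ST}. Rondi and Sini \cite{RS} asked for high frequency stability estimates that would justify the numerical observations. We know of no such estimate for the shape of a non-convex obstacle.

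Here we find the exact dependence of the stability on the frequency and the noise for a large class of obstacles. Let $n\ge2$, let $B\subset\mathbb R^n$ be a bounded domain with smooth connected boundary $\Gamma$, and let $D_*\subset B$ be a smooth compact core. Fix a smooth function $r$ on the closure of $B\setminus D_*$ such that
\[
r''>0,\qquad \nabla r\ne0,\qquad r=R=\max r\ \text{ on }\Gamma,\qquad \partial_\nu r>0\ \text{ on }\partial D_* .
\]
Here $r''$ is the Hessian, and $\nu$ always denotes the unit normal pointing out of an obstacle. Each point lies on one gradient line of $r$, which ends at some $\theta\in\Gamma$. In the coordinates $(r,\theta)$ the surface $\partial D_*$ is a graph $r=\rho_*(\theta)$. Given $s\ge3$ and $M>0$, we call $\rho$ and the obstacle $D=D_*\cup\{r\le\rho(\theta)\}$ \emph{admissible} if
\[
\|\rho\|_{C^s(\Gamma)}\le M,\qquad \rho_*+1/M\le\rho\le R-1/M .
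\]
When $B$ is the unit ball and $r=|x|^2$, these are the star-shaped obstacles.

Put $\Omega=B\setminus D$ and let $N$ be the outer unit normal of $\Omega$. For $k\ge1$ and $f\in L^2(\Gamma)$ the problem
\begin{equation}\label{eq}
(\Delta+k^2)u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial D,\qquad \partial_Nu-iku=f\ \text{ on }\Gamma
\end{equation}
has a unique solution. The measurement is the operator
\[
Tf=(\partial_Nu+iku)|_\Gamma ,
\]
which is unitary on $L^2(\Gamma)$. It carries the same information as the Dirichlet-to-Neumann map, but it exists at every frequency. Our main result is the following.

\begin{theorem}\label{thm}
There are $C,\eps_0>0$, depending only on $n$, $s$, $M$ and the function $r$, with the following property. Let $k\ge1$, and let $\rho_1,\rho_2$ be admissible, with associated operators $T_1,T_2$. If $\eps:=\|T_1-T_2\|_{L^2\to L^2}\le\eps_0$, then
\begin{equation}\label{iest}
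\|\rho_1-\rho_2\|_{L^\infty(\Gamma)}\le\frac Ck\,\eps+C\Bigl(k+\log\frac1\eps\Bigr)^{-s}.
\end{equation}
\end{theorem}

The estimate cannot be improved in any range of $k$ and $\eps$.

\begin{theorem}\label{thm:opt}
Let $B$ be the unit ball, $r=|x|^2$, $D_*=\{|x|\le1/4\}$ and $M\ge10$. There is $c>0$ such that for all $k\ge1$ and $0<\eps\le1/e$ there are admissible $\rho_1,\rho_2$ with $\|T_1-T_2\|\le\eps$ and
\[
\|\rho_1-\rho_2\|_{L^\infty(\Gamma)}\ge\frac ck\,\eps+c\Bigl(k+\log\frac1\eps\Bigr)^{-s}.
\]
\end{theorem}

The Lipschitz part also holds for far field data. Define the scattering matrix $S$ on $L^2(S^{n-1})$ by requiring that the solutions of $(\Delta+k^2)U=0$ in $\mathbb R^n\setminus D$ which vanish on $\partial D$ behave at infinity like
\[
|x|^{-(n-1)/2}\bigl(e^{-ik|x|}g(x/|x|)+e^{ik|x|}(Sg)(x/|x|)\bigr).
\]

\begin{corollary}\label{cor}
Let $n=2$ or $3$, let $B$ be the unit ball and $r=|x|^2$. There are $C,\eps_1>0$ such that, for all $k\ge1$ and all admissible $\rho_1,\rho_2$ with $\|S_1-S_2\|\le\eps_1$,
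\[
\|\rho_1-\rho_2\|_{L^\infty(\Gamma)}\le\frac Ck\|S_1-S_2\|+Ck^{-s}.
\]
\end{corollary}

\begin{remark}\rm
1. When the Dirichlet-to-Neumann maps $\Lambda_l$ on $\Gamma$ exist, $T_l=(\Lambda_l+ik)(\Lambda_l-ik)^{-1}$. Hence $\eps\le2k^{-1}\|\Lambda_1-\Lambda_2\|_{L^2\to L^2}$, and the Lipschitz part of \eqref{iest} is at most $Ck^{-2}\|\Lambda_1-\Lambda_2\|$. This is the natural factor of \cite{NUW}, with no exponential. For fixed $k$, the two theorems identify $s$ as the exact logarithmic exponent.

\medskip\noindent 2. The existence of $r$ is a multiplier condition of the kind used in \cite{ML,MRS}. It is also the counterpart for obstacles of the convex foliation condition of \cite{SUV}. It allows multiple reflections and gliding rays, and it goes beyond star-shapedness. For example, the gradient lines of a non-radial quadratic form are curved, and an obstacle may have a thin finger that follows one of them.

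\medskip\noindent 3. We treat neither trapping obstacles nor the refractive index of \cite{NUW}. The constants in Theorem~\ref{thm} come from a compactness argument and are not explicit.
\end{remark}

As in \cite{A88,NUW}, we insert special solutions into Alessandrini's identity. Complex geometrical optics solutions would be exponentially large in $k$. Instead we use beams that are reflected once, and we extend them to exact solutions by a Runge approximation whose cost does not depend on $k$. This step uses the duality argument of \cite{RuS} and Carleman estimates uniform in $k$, as in \cite{HI}. Convexity was used in \cite{GRZ} to obtain Runge approximation with a cost polynomial in $k$. The main difficulty is nonlinear: moving the boundary changes the phase of a reflected wave, and the data show this phase only modulo $2\pi$. We resolve it by working inward along the level sets of $r$, which gives $k\|\rho_1-\rho_2\|_\infty\to0$ as $\eps\to0$. After that the problem can be linearized.

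\section{Carleman estimates and special solutions}

Throughout, $P=\Delta+k^2$ with $k\ge1$, and $D$ is admissible. Note that $\partial_\nu r\ge c$ on $\partial D$. The constants $c,C>0$ are uniform in $k$ and $D$, and all statements remain true with $2M$ in place of $M$. We write $\|\cdot\|_X$ for the norm of $L^2(X)$ and
\[
\|v\|_{1,X}=\|\nabla v\|_X+k\|v\|_X ,
\]
with the tangential gradient $\nabla_T$ if $X$ is a hypersurface. We omit $X$ when $X=\Omega$. A \emph{solution with datum $f$} is a solution of \eqref{eq}.

Let $Z$ be a real $C^2$ vector field, $V$ a real $C^1$ function, and $A=2Z\cdot\nabla+\dive Z$. For $w\in H^2(\Omega)$, integration by parts gives the Rellich identity
\begin{align}\label{rel}
-\real\int_\Omega(\Delta w+Vw)\overline{Aw}
&=\real\int_\Omega\Bigl(2\sum_{i,j}\partial_iZ_j\,\partial_iw\,\partial_j\bar w+\bar w\,\nabla\dive Z\cdot\nabla w\Bigr)\notag\\
&\quad+\int_\Omega(Z\cdot\nabla V)|w|^2-\int_{\partial\Omega}\mathcal B,
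\end{align}
where $\mathcal B=\real(\partial_Nw\,\overline{Aw})+(Z\cdot N)(V|w|^2-|\nabla w|^2)$. It yields two Carleman estimates. The second uses the classical convexified weight, as in \cite{FI}.

\begin{lemma}\label{lem:car}
Put $\mathcal N(v)=\|v\|_{1,\partial D}+\|\partial_Nv\|_\Gamma+k\|v\|_\Gamma$. There are $\beta,\tau_0\ge1$ such that, for $v\in H^2(\Omega)$ and $w=e^{\tau\varphi}v$,
\[
\|\nabla w\|+\mu\|w\|+\|\partial_\nu w\|_{\partial D}\le C\|e^{\tau\varphi}Pv\|+e^{C\tau}\mathcal N(v)
\]
in each of the following cases:

{\rm(a)} $\varphi=r$, $\tau\ge\tau_0$ and $\mu=k$;

{\rm(b)} $\varphi=e^{\beta(r-\rho(\theta))}-1$, $\tau\ge\max(\tau_0,k)$ and $\mu=\tau^{3/2}$.
\end{lemma}

\begin{proof}
Take $Z=\nabla\varphi$, $V=k^2+\tau^2|\nabla\varphi|^2$ and $Q=\Delta+V$. Then $e^{\tau\varphi}Pv=Qw-\tau Aw$. In both cases $Z\cdot N\le-c$ on $\partial D$ and $Z\cdot N\ge c$ on $\Gamma$. Splitting $\nabla w$ into normal and tangential parts, we find
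\begin{gather*}
\mathcal B\le-c|\partial_\nu w|^2+C(|\nabla_Tw|^2+|w|^2)\quad\text{on }\partial D,\\
\mathcal B\le C(|\partial_Nw|^2+V|w|^2)\quad\text{on }\Gamma .
\end{gather*}
Write $\mathcal R=\|e^{\tau\varphi}Pv\|^2+e^{C\tau}\mathcal N(v)^2$. Expanding $\|Qw-\tau Aw\|^2$ and using \eqref{rel}, we obtain
\begin{align}\label{c1}
&\|Qw\|^2+4\tau\int\varphi''(\nabla w,\nabla\bar w)+4\tau^3\int\varphi''(\nabla\varphi,\nabla\varphi)|w|^2+c\tau\|\partial_\nu w\|^2_{\partial D}\notag\\
&\qquad\le\mathcal R+C\tau\|w\|\|\nabla w\| .
\end{align}
Multiplying $Qw$ by $p\bar w$, where $p\in C^1$ is real, gives
\begin{equation}\label{c2}
\Bigl|\int p\,(|\nabla w|^2-V|w|^2)\Bigr|\le C_p(\|Qw\|+\|\nabla w\|)\|w\|+e^{C\tau}\mathcal N(v)\bigl(\mathcal N(v)+\|\partial_\nu w\|_{\partial D}\bigr).
\end{equation}
We claim that for large $\tau$
\begin{equation}\label{c3}
\|Qw\|^2+\tau\|\nabla w\|^2+\tau^3\|w\|^2+\tau\|\partial_\nu w\|^2_{\partial D}\le C\mathcal R .
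\end{equation}
In case (a) this follows from \eqref{c1} and strict convexity. Then \eqref{c2} with $p=1$ bounds $k^2\|w\|^2$ by $C\mathcal R$.

In case (b) let $p=\varphi+1$. Since $|\nabla(r-\rho)|\ge c$ and $k\le\tau$, we have
\[
\varphi''\ge-C_1\beta p,\qquad \varphi''(\nabla\varphi,\nabla\varphi)\ge(c\beta-C_1)\beta^3p^3,\qquad V\le C_1\tau^2\beta^2p^2,
\]
with $c$ and $C_1\ge1$ independent of $\beta$. So the second term of \eqref{c1} is at least $\tau(1-5C_1\beta)\int p|\nabla w|^2$. By \eqref{c2}, we may bound $5C_1\beta\tau\int p|\nabla w|^2$ by $5C_1^2\beta^3\tau^3\int p^3|w|^2$ plus the errors on the right of \eqref{c2}, multiplied by $C\tau$. The third term of \eqref{c1} dominates this integral once $\beta$ is large. Fix such a $\beta$. The errors are absorbed for large $\tau$, and \eqref{c3} follows.
\end{proof}

We next solve inhomogeneous problems, with and without weights.

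\begin{lemma}\label{lem:solve}
{\rm(i)} Let $F\in L^2(\Omega)$, $f\in L^2(\Gamma)$ and $g\in H^{3/2}(\partial D)$. The solution of $Pz=F$, $z|_{\partial D}=g$, $(\partial_Nz-ikz)|_\Gamma=f$ satisfies
\[
\|z\|_1+\|\partial_\nu z\|_{\partial D}\le C\bigl(\|F\|+\|g\|_{1,\partial D}+\|f\|_\Gamma\bigr).
\]
{\rm(ii)} In either case of Lemma~\ref{lem:car}, given $F$ one can choose $f$ so that the solution with $g=0$ satisfies
\[
\mu\|e^{-\tau\varphi}z\|\le C\|e^{-\tau\varphi}F\|,\qquad \|f\|_\Gamma\le e^{C\tau}\|e^{-\tau\varphi}F\| .
\]
\end{lemma}

\begin{proof}
(i) By density we may take $f$ smooth, so that $z\in H^2$. The imaginary part of Green's formula gives
\[
k^2\|z\|_\Gamma^2\le C\bigl(\|F\|\|z\|_1+\|f\|_\Gamma^2+\|\partial_\nu z\|_{\partial D}\|g\|_{1,\partial D}\bigr).
\]
Insert this into Lemma~\ref{lem:car}(a) with $\tau=\tau_0$ and absorb.

(ii) Let $\mathcal V$ be the space of $v\in H^2(\Omega)$ with $v=0$ on $\partial D$ and $\partial_Nv=ikv$ on $\Gamma$. For such $v$, Lemma~\ref{lem:car} gives
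\[
\Bigl|\int Fv\Bigr|\le\mu^{-1}\|e^{-\tau\varphi}F\|\bigl(C\|e^{\tau\varphi}Pv\|+2ke^{C\tau}\|v\|_\Gamma\bigr).
\]
By the Hahn--Banach theorem, and since $k\le\mu$, there are $z$ and $f$ with the stated bounds such that $\int Fv=\int zPv+\int_\Gamma fv$ on $\mathcal V$. The solution in (i) with data $(F,0,f)$ satisfies the same identity. It equals $z$, because $P$ maps $\mathcal V$ onto $L^2(\Omega)$.
\end{proof}

We shall compare solutions on nearby surfaces. Fix a small $c_0>0$. For $\lambda\ge k$ let $L_\lambda=\{0<r-\rho<c_0/\lambda\}$, and let $L'_\lambda$ be the layer twice as thick. If $z=0$ on $\partial D$, the elliptic estimate at scale $1/\lambda$ reads
\begin{equation}\label{ell}
\|\nabla^2z\|_{L_\lambda}+\lambda\|\nabla z\|_{L_\lambda}\le C\bigl(\lambda^2\|z\|_{L'_\lambda}+\|Pz\|_{L'_\lambda}\bigr).
\end{equation}
Put
\[
E_\lambda(u)=\|\partial_\nu u\|_{\partial D}+\lambda^{-1/2}\|\nabla^2u\|_{L_\lambda}.
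\]
Integration along the gradient lines and the Cauchy--Schwarz inequality give, for $0<d\le c_0/\lambda$,
\begin{equation}\label{trace}
\Bigl\|\sup_{0\le t\le d}|\nabla u(\rho+t,\cdot)-\nabla u(\rho,\cdot)|\Bigr\|_\Gamma\le C(\lambda d)^{1/2}E_\lambda(u).
\end{equation}
The next lemma says that solutions do not concentrate within one wavelength of the obstacle.

\begin{lemma}\label{lem:layer}
Every solution $u$ with datum $f$ satisfies $E_k(u)\le C\|f\|_\Gamma$.
\end{lemma}

\begin{proof}
Let $\|f\|_\Gamma=1$. Let $t$ be the distance to $D$, which is $C^3$ in a fixed collar. Put $w=\zeta(t)u$, where $\zeta$ is supported in the collar and equals $1$ near $t=0$. By Lemma~\ref{lem:solve}(i), $\|w\|_1+\|Pw\|+\|\partial_\nu u\|_{\partial D}\le C$.

Use \eqref{rel} with $V=k^2$ and $Z=m(t)\nabla t$, where $m=kt/(1+kt)$. The boundary term vanishes. We have $\|Aw\|\le C$, $DZ=m'\nabla t\otimes\nabla t+O(1)$ and $\nabla\dive Z=m''\nabla t+O(k)$. Hence
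\[
2\int m'|\partial_tw|^2+\real\int m''\bar w\,\partial_tw\le C .
\]
Since $tm'\le1$ and $t|m''|\le2k$, we may replace the volume element here by $dt\,dS$. Define
\[
X^2=\int\frac{k|\partial_tw|^2}{(1+kt)^2}\,dt\,dS,\qquad Y^2=\int\frac{k^3|w|^2}{(1+kt)^4}\,dt\,dS .
\]
Integration by parts shows that $\real\int m''\bar w\,\partial_tw\,dt\,dS=-3Y^2$. The Cauchy--Schwarz inequality bounds the same integral by $2XY$, so $X\ge3Y/2$. Thus $\frac32Y^2\le2X^2-3Y^2\le C$. It follows that $\|u\|_{L'_k}\le Ck^{-3/2}$, and \eqref{ell} completes the proof.
\end{proof}

Now consider a sequence of frequencies $k\to\infty$ and of admissible obstacles; we suppress its index. A sequence $\phi\in H^2(\Omega)$ is a \emph{quasimode below the level} $r_0\le R$ if $\|\phi\|_1$ is bounded and
\[
\|P\phi\|_{\Omega\cap\{r<r_0\}}+\|\phi\|_{1,\partial D}\to0 .
\]

\begin{proposition}\label{prop:runge}
Let $\phi$ be a quasimode below $r_0$, let $r_1<r_0$ and $\eta>0$. There is a sequence of solutions $u$, with data bounded in $L^2(\Gamma)$, such that
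\[
\limsup\bigl(\|u-\phi\|_{1,\Omega\cap\{r<r_1\}}+\|\partial_\nu(u-\phi)\|_{\partial D\cap\{r<r_1\}}\bigr)\le\eta .
\]
\end{proposition}

\begin{proof}
Choose $r_1<r_2<r_3<r_4<r_0$ and a cutoff $\chi(r)$ which equals $1$ for $r\le r_4$ and vanishes near and above $r_0$. Let $z'$ solve the problem of Lemma~\ref{lem:solve}(i) with data $(\chi P\phi,\chi\phi,0)$. Then $\|z'\|_1+\|\partial_\nu z'\|_{\partial D}\to0$.

The function $F=[\Delta,\chi]\phi$ is bounded in $L^2$ and supported in $\{r\ge r_4\}$. Let $z$ be given by Lemma~\ref{lem:solve}(ii) in case (a). Then $u=\chi\phi-z'-z$ is a solution whose datum has norm $O(e^{C\tau})$. Moreover,
\[
k\|z\|_{\Omega\cap\{r<r_3\}}\le C'e^{-\tau(r_4-r_3)},
\]
with $C'$ independent of $\tau$ and $k$. Caccioppoli's inequality gives a bound of the same form for $\|z\|_{1,\Omega\cap\{r<r_2\}}$. Lemma~\ref{lem:solve}(i), applied to $z$ times a cutoff in $r$, then gives one for $\partial_\nu z$ on $\partial D\cap\{r<r_1\}$. It remains to fix $\tau$ large.
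\end{proof}

Our quasimodes are built from Herglotz waves centred at a point $x$,
\[
\Phi[a](y)=\frac1k\Bigl(\frac k{2\pi}\Bigr)^{(n-1)/2}\int_{S^{n-1}}e^{ik\omega\cdot(y-x)}a(\omega)\,d\omega .
\]
Fix a small $\alpha_0$ and a function $0\le a_0\in C_c^\infty([0,1))$ equal to $1$ on $[0,1/2]$. The \emph{beam} with focus $x$, direction $\omega_0$ and aperture $\alpha\le\alpha_0$ is $\Phi=\Phi[a]$, where $a$ is the positive multiple of $a_0(|\omega-\omega_0|/\alpha)$ with $L^2$ norm $1$. Its waist is $\ell=1/(k\alpha)$. These parameters may vary along the sequence, but we always require $k\ell^2\to0$.

We have $P\Phi=0$. Plancherel's theorem on the planes orthogonal to $\omega_0$ shows that $\|\Phi\|_{1,X}\le C_X$ for bounded sets $X$. Let $y_\parallel$ and $y_\perp$ be the components of $y-x$ along and across $\omega_0$. Write $\omega=(\alpha\xi,(1-\alpha^2|\xi|^2)^{1/2})$ and integrate by parts in $\xi$ when $|y_\perp|\ge3\alpha|y_\parallel|$. This gives, for all $j$ and $m$,
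\begin{equation}\label{beam}
|\nabla^j\Phi(y)|\le C_{j,m}\,k^{j-1}\ell^{-(n-1)/2}\Bigl(1+\frac{(|y_\perp|-3\alpha|y_\parallel|)_+}{\ell}\Bigr)^{-m}.
\end{equation}
The \emph{cone} of the beam is the double cone with vertex $x$, axis $\omega_0$ and half-angle $4\alpha_0$. Outside this cone, and away from $x$, the beam is \emph{negligible}: together with its derivatives it is $O(k^{-\infty})$ and rapidly decreasing.

Put $J(u,v)=v\nabla u-u\nabla v$. This field is divergence free when $Pu=Pv=0$. If $a$ and $b$ are supported away from the equator $\omega\cdot e=0$, where $|e|=1$, then Plancherel's theorem gives
\begin{equation}\label{flux}
k\int_{\{y\cdot e=\mathrm{const}\}}J\bigl(\Phi[a],\overline{\Phi[b]}\bigr)\cdot e\,dS=2i\int\sgn(\omega\cdot e)\,a\bar b\,d\omega .
\end{equation}

\begin{lemma}\label{lem:mirror}
Fix $\gamma\in(0,\pi/2]$, $\alpha_0\le\gamma/10$, and a sufficiently small $c_1>0$ depending on $\gamma$. Suppose that the axis of a beam $\Phi$ meets $\partial D$ at a point $x'$ with $|x-x'|\le\ell/\alpha$, at an angle at least $\gamma$ with the tangent plane $\Pi$. Let $\sigma$ be the reflection in $\Pi$. Let $\zeta$ be a cutoff supported in the ball $B(x',c_1)$ and equal to $1$ on $B(x',c_1/2)$. Then the \emph{mirror wave}
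\[
\phi=\zeta\,(\Phi-\Phi\circ\sigma)
\]
is bounded in $\|\cdot\|_1$ and satisfies $\|\phi\|_{1,\partial D}\to0$. In $\Omega$, the function $P\phi$ is negligible except where $c_1/2\le|y-x'|\le c_1$ and $y$ lies in the outer half of the cone of $\Phi$ or of $\Phi\circ\sigma$.
\end{lemma}

\begin{proof}
Note that $|x-x'|\le k\ell^2\to0$. Choose $c_1$ so that, seen from $x'$, the surface $\partial D\cap B(x',c_1)$ lies within the angle $\gamma/10$ of $\Pi$. In the shell $c_1/2\le|y-x'|\le c_1$ the inner halves of the two cones then lie in $D$. This proves the last assertion.

For $y$ within the angle $\gamma/10$ of $\Pi$ we have $|y_\perp|-3\alpha|y_\parallel|\ge c|y-x'|-3\ell$. The function $\Phi-\Phi\circ\sigma$ vanishes on $\Pi$. At $y\in\partial D$ the distance to $\Pi$ is $O(|y-x'|^2)$, and the normal differs from that of $\Pi$ by $O(|y-x'|)$. So \eqref{beam} gives, on $\partial D$,
\[
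k|\phi|+|\nabla_T\phi|\le C_m\bigl(|y-x'|+k|y-x'|^2\bigr)\ell^{-(n-1)/2}(1+|y-x'|/\ell)^{-m}.
\]
Hence $\|\phi\|_{1,\partial D}\le C(\ell+k\ell^2)\to0$.
\end{proof}

For beams near normal incidence we fix the constants once and for all. Take $\gamma=1$. Since $\partial_\nu r\ge c$, we can choose $\alpha_0$, $c_1$ and $\delta>0$ so that, for every $x\in\partial D$,
\begin{equation}\label{up}
y\in\Omega\ \text{ and }\ r(y)\ge r(x)+10\delta\quad\text{if }\ \tfrac13c_1\le|y-x|\le2c_1,\ \ \angle(y-x,\nu(x))\le10\alpha_0 .
\end{equation}
If $\omega_0$ is within the angle $\alpha_0$ of $-\nu(x')$, the mirror wave is then a quasimode below any fixed level that is at most $r(x')+9\delta$.

Finally, we need solutions that resolve scales below the wavelength.

\begin{proposition}\label{prop:fine}
Let $x\in\partial D$ and $\lambda\ge\max(k,\tau_0)$. There is a solution $u$ with datum $\|f\|_\Gamma\le e^{C\lambda}$ and with $E_\lambda(u)\le C$ such that, for all $g\in C^1(\partial D)$,
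\[
\Bigl|\int_{\partial D}g\,|\partial_\nu u|^2\,dS-g(x)\Bigr|\le C\bigl(\lambda^{-1/2}\|g\|_\infty+\lambda^{-1}\|\nabla g\|_\infty\bigr).
\]
\end{proposition}

\begin{proof}
Choose Euclidean coordinates centred at $x$ in which $\Omega$ is locally $\{y_n>p(y')\}$, with $p(0)=0$ and $\nabla p(0)=0$. Put $t=y_n-p(y')$. Let $\varphi$ be the weight of Lemma~\ref{lem:car}(b), so that $\varphi\ge c't$ near $x$. Take $b\in C_c^\infty(\{|\xi|<c'/2\})$ whose inverse Fourier transform $\check b$ has $L^2$ norm $1$. Set
\[
\Theta(z',z_n)=\frac1{(2\pi)^{n-1}}\int e^{iz'\cdot\xi}\,\frac{\sinh(\varpi z_n)}{\varpi}\,b(\xi)\,d\xi,\qquad \varpi^2=|\xi|^2-\frac{k^2}{\lambda^2}.
\]
The quotient is an entire function of $\varpi^2$, and $|\real\varpi|\le c'/2$. Hence every derivative of $\Theta$, multiplied by $e^{-c'z_n}$, decreases rapidly in $\{z_n\ge0\}$, uniformly in $k/\lambda\le1$. Also $(\Delta+k^2/\lambda^2)\Theta=0$, $\Theta(z',0)=0$ and $\partial_n\Theta(z',0)=\check b(z')$.

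Let $\phi=\lambda^{(n-3)/2}\zeta\,\Theta(\lambda y',\lambda t)$, where $\zeta$ is a cutoff near $x$. Then $E_\lambda(\phi)\le C$. In the coordinates $(y',t)$ the Laplacian differs from the flat one by $O(|y'|)\nabla^2+O(1)\nabla$. Therefore $\|e^{-\lambda\varphi}P\phi\|\le C\lambda^{-1/2}$.

Lemma~\ref{lem:solve}(ii), with $\tau=\lambda$ and $F=P\phi$, gives $z$ with $\|e^{-\lambda\varphi}z\|\le C\lambda^{-2}$. Since $\lambda\varphi\le C$ on $L'_\lambda$, \eqref{ell} yields $\|\nabla^2z\|_{L_\lambda}+\lambda\|\nabla z\|_{L_\lambda}\le C$. By the trace inequality, $E_\lambda(z)\le C\lambda^{-1/2}$. The solution $u=\phi-z$ has the required properties, because on $\partial D$
\[
\partial_\nu\phi=(1+O(|y'|^2))\,\zeta\,\lambda^{(n-1)/2}\,\check b(\lambda y').\qedhere
\]
\end{proof}

\section{Proof of the stability estimate}

Let $D_1,D_2$ be admissible, and write
\[
h=\rho_1-\rho_2,\qquad H=\|h\|_\infty,\qquad \bar\rho=\max(\rho_1,\rho_2).
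\]
The set $\Omega_1\cap\Omega_2=\{r>\bar\rho\}$ is a connected Lipschitz domain. It is bounded by $\Gamma$ and by the graph $\Sigma$ of $\bar\rho$. The starting point is Alessandrini's identity with a cutoff.

\begin{proposition}\label{prop:id}
Let $u_l$ be a solution for $D_l$ with datum $f_l$, and let $J=J(u_1,u_2)$. Let $\chi$ be smooth, with $0\le\chi\le1$ and $\chi=1$ near $\Gamma$. Then
\begin{equation}\label{id}
\frac1{2ik}\int_\Gamma\bigl((T_2-T_1)f_1\bigr)f_2\,dS=\int_{\Omega_1\cap\Omega_2}\nabla\chi\cdot J+\int_\Sigma\chi\,J\cdot\nu\,dS .
\end{equation}
If $k|h|\le m\le c_0$ at the points of $\Sigma$ where $\chi\ne0$, then the last integral is at most $Cmk^{-1}\|f_1\|_\Gamma\|f_2\|_\Gamma$ in absolute value. In particular,
\begin{equation}\label{fwd}
\|T_1-T_2\|\le CkH .
\end{equation}
\end{proposition}

\begin{proof}
On $\Gamma$ we have $u_l=(T_lf_l-f_l)/(2ik)$ and $\partial_Nu_l=(T_lf_l+f_l)/2$. Hence
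\[
\int_\Gamma J\cdot N=\frac1{2ik}\int_\Gamma(f_1\,T_2f_2-f_2\,T_1f_1).
\]
For equal obstacles the left side vanishes, so each $T_l$ is symmetric. The divergence theorem applied to $\chi J$ now gives \eqref{id}.

On the part of $\Sigma$ where $\rho_1\ge\rho_2$ we have $J\cdot\nu=u_2\partial_\nu u_1$. By \eqref{trace} and Lemma~\ref{lem:layer}, the $L^2$ norm of $\chi u_2$ there is at most $Cmk^{-1}\|f_2\|_\Gamma$, while $\|\partial_\nu u_1\|_{\partial D_1}\le C\|f_1\|_\Gamma$. The other part is treated in the same way. Taking $\chi=1$ gives \eqref{fwd} when $kH\le c_0$. Otherwise \eqref{fwd} holds because the $T_l$ are unitary.
\end{proof}

The next lemma is the main nonlinear step. It shows that close data force the boundaries to lie within a small fraction of a wavelength of each other.

\begin{lemma}\label{lem:main}
Along any sequence of frequencies and admissible pairs for which $\eps\to0$, we have $kH\to0$.
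\end{lemma}

\begin{proof}
Suppose, after passing to a subsequence, that $kH\ge c>0$ and that $\rho_l\to\rho_l^\infty$ in $C^2$. Write $h^\infty$ and $\bar\rho^\infty$ for the limits of $h$ and $\bar\rho$.

First suppose that $k$ is bounded, and hence convergent along a subsequence. After a pull-back to a fixed domain, the sesquilinear forms of \eqref{eq} converge in norm. So the operators $T_l$ converge, and the two limit obstacles have the same operator. We use Schiffer's argument \cite{CK}. By unique continuation, solutions with the same datum agree in $\{r>\bar\rho^\infty\}$. If $\rho_1^\infty>\rho_2^\infty$ somewhere, every solution for the second obstacle restricts to a Dirichlet eigenfunction of $\{\rho_2^\infty<r<\rho_1^\infty\}$ with eigenvalue $k^2$. This restriction is injective by analyticity, whereas eigenspaces are finite dimensional. By symmetry $h^\infty=0$, which contradicts $kH\ge c$.

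From now on let $k\to\infty$. Define
\[
m(t)=\sup\{k|h(\theta)|:\bar\rho(\theta)\ge t\},\qquad r_*=\inf\{t: m(t)\to0\},
\]
where the supremum of the empty set is $0$. The number $r_*$ is finite because $kH\ge c$. The set $K=\{\bar\rho^\infty\ge r_*\}$ is not empty, and $h^\infty=0$ wherever $\bar\rho^\infty>r_*$.

Let $r_*<r_1<r_2<r_0$. Let $\chi(r)$ vanish for $r\le r_1$ and equal $1$ for $r\ge r_2$. We claim that if $\phi_l$ is a quasimode for $D_l$ below $r_0$, then
\begin{equation}\label{zero}
I:=k\int_{\Omega_1\cap\Omega_2}\nabla\chi\cdot J(\phi_1,\bar\phi_2)\to0 .
\end{equation}
Indeed, Proposition~\ref{prop:runge} lets us replace $\phi_1$ and $\bar\phi_2$ by solutions with bounded data. This changes $I$ by $O(\eta)$. For those solutions Proposition~\ref{prop:id} bounds the integral by a constant times $\eps+m(r_1)$, which tends to $0$. Since $\eta$ is arbitrary, \eqref{zero} follows. We now contradict \eqref{zero} in each of two cases.

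\medskip\noindent\emph{Case 1: $h^\infty(\theta)\ne0$ for some $\theta\in K$.}
Here we use a grazing beam that hits one obstacle and misses the other. We may assume $r_*=\rho_1^\infty(\theta)>\rho_2^\infty(\theta)$. Near $\theta$ we have $h^\infty\neq0$, and hence $\rho_1^\infty\le r_*$. So $\theta$ is a critical point of $\rho_1^\infty$. At $x=(\rho_1(\theta),\theta)\in\partial D_1$ we therefore have $r(x)\to r_*$ and $\nu-\nabla r/|\nabla r|\to0$. A ball $B(x,c_2)$ of fixed radius lies in $\Omega_2$.

Take a beam $\Phi$ with focus $x$ and aperture $\alpha=\alpha_0=\gamma/10$. Let its direction $\omega_0$ point into $D_1$ at a small fixed angle $\gamma$ with the tangent plane. By strict convexity,
\[
r(x+t\omega)\ge r(x)+t\,\omega\cdot\nabla r(x)+ct^2\qquad(0\le t\le c_2).
\]
If $\gamma$ is small, then $r\ge r_*+cc_2^2/8$ on both halves of the cone of $\Phi$ when $c_2/2\le|y-x|\le c_2$. Let $\phi_2$ be $\Phi$ times a cutoff supported in $B(x,c_2)$ and equal to $1$ on $B(x,c_2/2)$. It is a quasimode for $D_2$ below some level greater than $r_*$.

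Let $\phi_1$ be the mirror wave of $\Phi$ for $D_1$, with $c_1<c_2/2$. On the outer halves of its cones, $r(y)\ge r(x)+c\gamma|y-x|$. So $\phi_1$ is also a quasimode below some level greater than $r_*$. Choose $r_1$ and $r_2$ so close to $r_*$ that $\chi=1$ on these half-cones when $c_1/2\le|y-x|\le c_1$.

The support of $\nabla\chi$ stays away from $x$, and the cones of $\Phi$ and $\Phi\circ\sigma$ meet only at $x$. Up to $o(1)$, then, $I$ is the integral of $k\nabla\chi\cdot J(\Phi,\bar\Phi)$ over the part of the incoming half-cone in $B(x,c_1/2)$. By the divergence theorem this is, up to $o(1)$, the flux \eqref{flux} with $e=-\omega_0$. Thus $I\to-2i$, a contradiction.

\medskip\noindent\emph{Case 2: $h^\infty=0$ on $K$.}
Here we compare two reflections of one beam near normal incidence, with the constants of \eqref{up}.

We first show that $\nabla h^\infty=0$ on $K$. This is clear at a point where both $\nabla\rho_l^\infty$ vanish. Every other point of $K$ lies in the closure of the open set $\{\bar\rho^\infty>r_*\}$, on which $h^\infty=0$.

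Let $K'$ be a metric neighbourhood of $K$ on which $\bar\rho^\infty\ge r_*-\delta$ and $|\nabla h^\infty|$ is very small compared with $\alpha_0$. It contains $\{\bar\rho^\infty\ge t\}$ for some $t<r_*$. By the definition of $r_*$, along a subsequence there are points of $K'$ where $k|h|\ge m_0$, with $m_0>0$ fixed. Join each of them to a nearest point of $K$ by a geodesic. Since $h\to0$ uniformly on $K$, the intermediate value theorem gives points $\theta\in K'$ with
\[
k|h(\theta)|\ge m_0,\qquad h(\theta)\to0 .
\]
We may assume $h(\theta)>0$. Put $x=(\rho_1(\theta),\theta)$ and $\nu_1=\nu(x)$. Since $m(r_*+\delta)\to0$, we eventually have $r_*-2\delta\le r(x)\le r_*+\delta$. The ray from $x$ in the direction $-\nu_1$ meets $\partial D_2$ at a point $x'$. The distance $d=|x-x'|$ is comparable to $h(\theta)$, and the normal $\nu_2$ at $x'$ is within the angle $\alpha_0$ of $\nu_1$.

Take the beam $\Phi=\Phi[a]$ with focus $x$, direction $-\nu_1$ and aperture
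\[
\alpha=\alpha_0\min\bigl(1,(kd)^{-1/2}\bigr).
\]
Then $k\ell^2=\alpha_0^{-2}\max(1/k,d)\to0$ and $d\le\ell/\alpha$. So Lemma~\ref{lem:mirror} gives mirror waves $\phi_1$ for $D_1$ at $x$ and $\phi_2$ for $D_2$ at $x'$. Both are quasimodes below $r_*+6\delta$. If $\sigma_l$ are the two reflections and $\sigma_l'$ their linear parts, then $\Phi\circ\sigma_l=\Phi[a_l]$, where
\[
a_1(\omega)=a(\sigma_1'\omega),\qquad a_2(\omega)=a(\sigma_2'\omega)\,e^{ik\omega\cdot(x-\sigma_2x)} .
\]
Here $x-\sigma_2x=d'\nu_2$, with $d'$ comparable to $d$.

Take $r_1=r_*+2\delta$ and $r_2=r_*+3\delta$. On the support of $\nabla\chi$ the integrand in \eqref{zero} is negligible outside the half-cone with vertex $x$, axis $\nu_1$ and half-angle $7\alpha_0$. Inside this half-cone, \eqref{up} shows that $\chi$ passes from $0$ to $1$ in the region where the cutoffs of both mirror waves equal $1$. The divergence theorem and \eqref{flux} with $e=\nu_1$ give
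\[
I=2i\Bigl(\int a_1\bar a_2\,d\omega-1\Bigr)+o(1).
\]
Since $a_1$ and $a_2$ have norm $1$, \eqref{zero} implies $\|a_1-a_2\|_{L^2}\to0$. As $a_1$ is real,
\begin{equation}\label{sin}
\int|\imag a_2|^2\,d\omega=\int a(\sigma_2'\omega)^2\sin^2(kd'\,\omega\cdot\nu_2)\,d\omega\to0 .
\end{equation}

On the other hand, $a(\sigma_2'\omega)^2\ge c\alpha^{1-n}$ on a cap of radius $\alpha/2$. This cap contains a cap of radius $\alpha/8$ at distance at least $\alpha/8$ from $\pm\nu_2$. Along the meridians through $\nu_2$, in the smaller cap, the phase $kd'\omega\cdot\nu_2$ is monotone. Its derivative varies by a bounded factor and has size at least $ckd\alpha$. Over a meridian segment of length $\alpha/8$ the phase therefore changes by at least $ckd\alpha^2\ge c\min(m_0,1)$. So the mean of the squared sine over such a segment is bounded below. These segments fill a fixed proportion of the cap, which contradicts \eqref{sin}.
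\end{proof}

Once $kH$ is small we can linearize. Let $D_0$ be the obstacle given by $\rho_0=\rho_1-H$. It lies inside both $D_1$ and $D_2$, and it is admissible with the constant $2M$ when $H$ is small. Let $\varkappa=\nu\cdot\nabla r/|\nabla r|^2$ on $\partial D_0$, so that $c\le\varkappa\le C$. We regard $h$ as a function on $\partial D_0$.

\begin{lemma}\label{lem:lin}
Let $\lambda\ge k$ and $2\lambda H\le c_0$, and put $\vartheta=(\lambda H)^{1/2}+\|\nabla h\|_\infty$. Every solution $u$ for $D_0$ with datum $f$ satisfies
\[
\Bigl|\int_{\partial D_0}h\varkappa\,|\partial_\nu u|^2\,dS\Bigr|\le\frac\eps k\|f\|_\Gamma^2+CH\vartheta\,E_\lambda(u)^2 .
\]
\end{lemma}

\begin{proof}
The function $\bar u$ is a solution with datum $\overline{T_0f}$. So $\real u$ and $\imag u$ are solutions whose data have norm at most $\|f\|_\Gamma$. It suffices to treat a real $u$ and to obtain the factor $\eps/(2k)$.

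Let $u_l$ be the solution for $D_l$ with the same datum $f$. Applying \eqref{id} to $D_0$ and $D_l$ with $\chi=1$, we get
\begin{equation}\label{nest}
\frac1{2ik}\int_\Gamma\bigl((T_l-T_0)f\bigr)f\,dS=-\int_{\partial D_l}u\,\partial_\nu u_l\,dS .
\end{equation}
Write $E=E_\lambda(u)$ and $h_l=\rho_l-\rho_0\in[0,2H]$. Identify $\partial D_l$ with $\partial D_0$ through the coordinate $\theta$. Their normals and surface elements differ by $O(\vartheta)$. By \eqref{trace}, in the $L^2$ sense,
\[
u|_{\partial D_l}=h_l\varkappa\,\partial_\nu u|_{\partial D_0}+O(H\vartheta E),\qquad \nabla u|_{\partial D_l}=\nabla u|_{\partial D_0}+O(\vartheta E).
\]
Since $\nabla u$ is normal to $\partial D_0$ and $kH\le C\vartheta$, it follows that $\|u\|_{1,\partial D_l}\le C\vartheta E$. Lemma~\ref{lem:solve}(i), applied to $u_l-u$ in $\Omega_l$, gives $\|\partial_\nu(u_l-u)\|_{\partial D_l}\le C\vartheta E$. Thus the right side of \eqref{nest} equals
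\[
-\int_{\partial D_0}h_l\varkappa\,(\partial_\nu u)^2\,dS+O(H\vartheta E^2).
\]
Subtract the formulas for $l=1$ and $l=2$, and use $h_1-h_2=h$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm}]
Suppose that the theorem is false. Then there is a sequence of frequencies and admissible pairs with $H>0$ such that
\begin{equation}\label{contra}
\eps\to0,\qquad \frac{\eps}{kH}\to0,\qquad \frac{H^{-1/s}}{k+\log(1/\eps)}\to0 .
\end{equation}
By Lemma~\ref{lem:main}, $kH\to0$. Put $g=h/H$ and $\lambda_0=H^{-1/s}$. Interpolation between $C^0$ and $C^s$ gives
\[
\|\nabla h\|_\infty\le CH^{1-1/s}\to0,\qquad \|\nabla g\|_\infty\le C\lambda_0 .
\]
After passing to a subsequence, either $\lambda_0/k\to0$ or $k\le C\lambda_0$.

\medskip\noindent\emph{The case $\lambda_0/k\to0$.}
Here $k\to\infty$. Use Lemma~\ref{lem:lin} with $\lambda=k$, together with Lemma~\ref{lem:layer} and \eqref{contra}. They show that
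\begin{equation}\label{weak}
\int_{\partial D_0}g\varkappa\,|\partial_\nu u|^2\,dS\to0
\end{equation}
for every sequence of solutions with bounded data.

Let $r_*$ be the infimum of the levels $t$ such that $g\to0$ uniformly on $\partial D_0\cap\{r\ge t\}$. It is finite because $\|g\|_\infty=1$. Along a subsequence there are points $x\in\partial D_0$ with $|r(x)-r_*|\le\delta$ and $|g(x)|\ge m_0>0$. Let $\phi$ be the mirror wave of the beam with focus $x$, direction $-\nu(x)$ and aperture $\alpha_0$. It is a quasimode below $r_*+8\delta$. By \eqref{beam},
\[
|\partial_\nu\phi(y)|\le C_mk^{(n-1)/2}(1+k|y-x|)^{-m}\quad\text{on }\partial D_0 .
\]
Also $|\partial_\nu\phi(x)|=2|\partial_\nu\Phi(x)|\ge ck^{(n-1)/2}$ and $|\nabla^2\phi|\le Ck^{(n+1)/2}$, so $\|\partial_\nu\phi\|_{\partial D_0}\ge c$. Since $\|\nabla g\|_\infty/k\to0$, we conclude that
\[
\Bigl|\int_{\partial D_0\cap\{r<r_*+2\delta\}}g\varkappa\,|\partial_\nu\phi|^2\,dS\Bigr|\ge cm_0-o(1).
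\]

Let $u$ be given by Proposition~\ref{prop:runge} with $r_1=r_*+2\delta$. Replacing $\phi$ by $u$ changes this integral by $O(\eta)+o(1)$. On the rest of $\partial D_0$ we have $g\to0$ uniformly, while $\partial_\nu u$ is bounded in $L^2$. So \eqref{weak} gives $cm_0\le C\eta$, which is false for small $\eta$.

\medskip\noindent\emph{The case $k\le C\lambda_0$.}
We have $\lambda_0\to\infty$ and $\lambda_0H=\lambda_0^{1-s}\to0$. By \eqref{contra} we can choose $\lambda$ with
\[
\frac{\lambda}{\lambda_0}\to\infty,\qquad \lambda H\to0,\qquad \frac{\lambda}{k+\log(1/\eps)}\to0 .
\]
Eventually $\lambda\ge\max(k,\tau_0)$. Choose $x\in\partial D_0$ with $|g(x)|=1$, and insert the solution of Proposition~\ref{prop:fine} into Lemma~\ref{lem:lin}. After division by $H$ this gives
\[
\varkappa(x)\le e^{C\lambda}\frac\eps H+C\Bigl(\vartheta+\lambda^{-1/2}+\frac{\lambda_0}\lambda\Bigr).
\]
The last term tends to $0$, and $H\ge\lambda^{-s}$. Hence $\log(1/\eps)\le C\lambda$. Since also $k\le\lambda$, this contradicts the choice of $\lambda$.
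\end{proof}

\section{Optimality and far field data}
\setcounter{equation}{0}

The second example below uses rotational symmetry, in the spirit of \cite{Ma,DR}.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
It is enough to give one pair for each of the two terms. For the first, take $\rho_1=1/2$ and $\rho_2=1/2+c\eps/k$, and use \eqref{fwd}.

For the second, let $l\ge4k$ be an integer and put
\[
\rho_\pm(\theta)=\tfrac12\pm cl^{-s}\real(\theta_1+i\theta_2)^l .
\]
For small $c$ these functions are admissible and at most $0.6$. Let $T_\pm$ be their operators, and let $T_0$ be that of $\rho=1/2$. Decompose $L^2(\Gamma)$ according to the angular momentum $j\in\mathbb Z$ in the $(x_1,x_2)$-plane. Let $\mathcal P$ be the projection onto $|j|<l/2$.

The operators $T_\pm$ commute with the rotation by $2\pi/l$, so they change $j$ only by multiples of $l$. Hence $\mathcal PT_\pm\mathcal P$ preserves $j$ and commutes with all rotations of this plane. The rotation by $\pi/l$ exchanges the two obstacles. Therefore $\mathcal PT_+\mathcal P=\mathcal PT_-\mathcal P$.

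Now let $\mathcal Pf=0$, let $u$ be the solution for $\rho=1/2$ with datum $f$, and put $v=e^{l(1-|x|)/4}u$. Then $\|\nabla v\|\ge(l/2)\|v\|$, and Green's formula gives
\[
\|\nabla v\|^2-\Bigl(\frac{l^2}{16}+k^2\Bigr)\|v\|^2=\real\int_\Gamma f\bar u\,dS\le\|f\|_\Gamma^2 .
\]
The left side is at least $\|\nabla v\|^2/2$. So $\|u\|_{1,\{1/2<r<0.8\}}\le Ce^{-cl}\|f\|_\Gamma$. Use \eqref{id} with $\chi$ passing from $0$ to $1$ in $0.7<r<0.8$, together with Lemma~\ref{lem:solve}(i). We obtain $\|(T_\pm-T_0)(1-\mathcal P)\|\le Ce^{-cl}$. By symmetry the same bound holds for $(1-\mathcal P)(T_\pm-T_0)$.

Altogether $\|T_+-T_-\|\le Ce^{-cl}$. This is at most $\eps$ for some $l\le C(k+\log(1/\eps))$, while $\|\rho_+-\rho_-\|_\infty=2cl^{-s}$.
\end{proof}

The passage from far to near fields is close to that of \cite{RS}. We use one known estimate \cite{ML,CM}. If $n=2,3$, $k\ge1$, $D$ is star-shaped in the unit ball and $F$ is supported in $\Omega$, then the outgoing solution of $Pz=F$ with $z|_{\partial D}=0$ satisfies $\|z\|_1\le C\|F\|$, with $C$ independent of $k$ and $D$.

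\begin{proof}[Proof of Corollary~\ref{cor}]
The assertion is trivial for bounded $k$. By Theorem~\ref{thm}, it suffices to show for large $k$ that
\begin{equation}\label{far}
\|T_1-T_2\|\le C\|S_1-S_2\|+Ce^{-ck}.
\end{equation}
Choose $R_0<R_1<R_2<R_3<1$ so that all admissible obstacles lie in $\{|x|<R_0\}$. Let $u$ be a solution with $\|f\|_\Gamma=1$. For $R_0\le|x|\le1$ expand it in orthonormal spherical harmonics:
\[
u=|x|^{-(n-1)/2}\sum_jv_j(|x|)Y_j,\qquad v_j''+(k^2-\mu_j/|x|^2)v_j=0 .
\]
Let $u^\sharp$ be the part of the sum with $\mu_j>k^2R_3^2$. For these terms $(|v_j|^2)''\ge ck^2|v_j|^2$ on $[R_0,(R_2+R_3)/2]$. Together with $\|u\|_1\le C$, this gives $\|u^\sharp\|_{1,\{R_1<|x|<R_2\}}\le Ce^{-ck}$.

Continue the finitely many other $v_j$ to $|x|\ge1$. There the quantity $G_j=|v_j'|^2+(k^2-\mu_j/|x|^2)|v_j|^2$ satisfies $G_j'\le C|x|^{-3}G_j$. Since $\sum G_j(1)\le C$, their incoming amplitude $g$ at infinity satisfies $k\|g\|\le C$.

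Cut $u^\sharp$ off between $R_1$ and $R_2$, and remove the resulting error by an outgoing solution. This gives an exact solution $U$ in $\mathbb R^n\setminus D$, vanishing on $\partial D$, with incoming amplitude $g$ and with $\|U-u\|_{1,\Omega\cap\{|x|<R_1\}}\le Ce^{-ck}$.

Do this for both obstacles, and let $\chi$ pass from $0$ to $1$ in $R_0<|x|<R_1$. The divergence theorem and the symmetry of $S_2$ give
\[
\int\nabla\chi\cdot J(U_1,U_2)=2ik\int_{S^{n-1}}\bigl((S_1-S_2)g_1\bigr)g_2\,d\omega .
\]
Comparing this with \eqref{id} proves \eqref{far}.
\end{proof}

\end{document}
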